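\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{The Klein--Maskit combination theorem with tangencies, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{cl}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}
\subjclass{Primary: 30F40; Secondary: 20H10, 20F67, 20E08.}
\keywords{Combination theorem; M\"obius group; Convergence group; Geometric finiteness; Graph of groups; Block.}

\begin{document}
\begin{abstract}
We prove a combination theorem for finite graphs of discrete M\"obius groups in any dimension, and more generally of convergence groups. The ping-pong sets may touch, and new parabolic elements may appear. Conversely, every minimal splitting of a non-elementary geometrically finite M\"obius group over geometrically finite subgroups satisfies the hypotheses of the theorem.
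\end{abstract}
\maketitle

\section{Introduction}
A combination theorem deduces properties of a group generated by discrete groups from the way in which these groups move a few subsets of the sphere. Klein \cite{Kl} treated free products. Maskit \cite{Ma1} treated amalgamated free products and HNN extensions of classical Kleinian groups, and showed that they preserve geometric finiteness. For the M\"obius group $M(\bar\R^n)$ in any dimension, after work of Apanasov \cite{Ap}, the following was obtained.

\begin{thm}[Li--Ohshika--Wang {\cite[Theorem 4.2]{LOW1}}]\label{LOW}
Let $G_1,G_2\subset M(\bar\R^n)$ be discrete groups with a common geometrically finite proper subgroup $J$. Let $B_1,B_2$ be complementary closed balls bounded by a topological sphere $S$. Suppose that $B_m$ is a $(J,G_m)$-block for $m=1,2$, and that the interiors form a proper interactive pair. Then $G=\langle G_1,G_2\rangle$ is discrete and equals $G_1*_JG_2$. If moreover
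\begin{equation}\label{disj}
gB_m\cap B_m=\emptyset\qquad(g\in G_m\setminus J,\ m=1,2),
\end{equation}
then geometric finiteness of $G$ is equivalent to that of both $G_1$ and $G_2$.
\end{thm}

HNN extensions were treated in \cite{LOW2}. The most general results on geometric finiteness known to us are those of Traaseth and Weisman \cite{TW}, for amalgams and HNN extensions of convergence groups. Dey and Kapovich \cite{DK} have analogues for Anosov groups. Both papers keep a disjointness condition like (\ref{disj}). It forces $J\cap gJg^{-1}$ to be finite for $g\in G_m\setminus J$, and it excludes new parabolic elements. Indeed, Traaseth and Weisman point out that their theorems fully recover neither Maskit's nor that of \cite{LOW2}. Dey and Kapovich exhibit a splitting of a cocompact Kleinian group over a quasiconvex subgroup for which their hypotheses cannot be met. For $n=2$, combinations producing new parabolic subgroups of rank one were studied by Maskit \cite{Ma2}.

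Our aim is a combination theorem without these restrictions. The main result, Theorem \ref{main} in \S4, applies to any finite graph of groups, and to convergence groups on any compact metrisable space. The ping-pong sets may touch along the whole limit set of an edge group, and also at finitely many further orbits of that group. We prove that \emph{the vertex groups are geometrically finite if and only if the combined group and the edge groups are}, and we locate the new parabolic points.

The theorem has a converse, Theorem \ref{converse}. For M\"obius groups it says that \emph{every minimal splitting of a non-elementary geometrically finite group over geometrically finite subgroups satisfies our hypotheses}. This includes the example of Dey and Kapovich.

In \S5 we deduce that (\ref{disj}) can be deleted from Theorem \ref{LOW}, and from the other parts of \cite[Theorem 4.2]{LOW1} which assume it. We also recover the statements on geometric finiteness in \cite{TW}. We do not discuss fundamental domains or groups of higher rank.

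Several ideas come from earlier work. Detecting conical limit points after normalising by an edge group is Maskit's method, also used in \cite{LOW1,TW}. The subtree which we attach to a limit point is modelled on the ``domain'' of a point in Dahmani's abstract combination theorem \cite{Da}. Ping-pong for graphs of groups appears, for another purpose, in \cite{AAMMT}. The new part is the analysis of the points where the sets touch, in Proposition \ref{cusp} and Lemma \ref{conical}, together with the converse.

\section{Preliminaries}
\subsection{Convergence groups}
Let $M$ be a compact metrisable space with at least three points. A sequence of homeomorphisms of $M$ \emph{collapses}, with attracting point $a$ and repelling point $b$, if it converges to $a$ uniformly on compact subsets of $M\setminus\{b\}$. A group of homeomorphisms is a \emph{convergence group} if every sequence of distinct elements has a subsequence which collapses or converges uniformly to a homeomorphism. It is \emph{discrete} if the second case never occurs. The basic example is $M(\bar\R^n)$ acting on $\bar\R^n$, for whose subgroups discreteness has its usual meaning.

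Let $G$ be a discrete convergence group and $H$ a subgroup. The \emph{limit set} $\Lambda(H)$ consists of the attracting points of collapsing sequences in $H$. We call $H$ \emph{elementary} if $\Lambda(H)$ has at most two points. Otherwise $\Lambda(H)$ is perfect and $H$ fixes no point. Stabilisers are denoted by subscripts.

The set $Z=G\sqcup M$ has a compact metrisable topology in which $G$ is open and discrete, and for which $G$ acts on $Z$ as a discrete convergence group \cite[Proposition 8.3.1]{Ge2}, \cite[Proposition 2.3]{BCZZ1}. We fix a metric $d$ on $Z$, and take all closures in $Z$. For subsets $K_i$, we write $K_i\to a$ if every neighbourhood of $a$ contains $K_i$ for large $i$. An indexed family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$.

We use the following standard facts freely; see \cite{Tu1,Bo2,BCZZ1}.
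\begin{itemize}
\item If $g_i\to a\in M$ and $g_i^{-1}\to b$, then $g_iK\to a$ for every compact $K\subset Z\setminus\{b\}$. In particular, $g_i\to a\in M$ implies $g_ih\to a$ for every $h\in G$.
\item We have $\ov H=H\cup\Lambda(H)$, and $H$ acts properly discontinuously on $Z\setminus\Lambda(H)$.
\item If $g$ has infinite order, then $g^i$ and $g^{-i}$ converge, and their limits are the fixed points of $g$. We call $g$ \emph{parabolic} if the limits coincide, and \emph{loxodromic} otherwise.
\item If $H_x$ contains a loxodromic element, that element generates a subgroup of finite index in $H_x$. If $H_x$ is infinite and contains none, then $\Lambda(H_x)=\{x\}$, and $x$ is called a \emph{parabolic point} of $H$.
\end{itemize}

\subsection{Geometric finiteness}
A point $x\in M$ is \emph{conical} for $H$ if there are $h_i\in H$ with $h_i\to b\in M$ and $h_ix\to a\ne b$. Then necessarily $h_i^{-1}\to x$. A parabolic point of $H$ is a parabolic point of $G$, and is not conical for $G$ \cite[Proposition 3.2]{Bo2}. A parabolic point $x$ of $H$ is \emph{bounded} if $H_x$ acts cocompactly on $\Lambda(H)\setminus\{x\}$.

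The group $H$ is \emph{geometrically finite} if every point of $\Lambda(H)$ is conical or bounded parabolic for $H$. Elementary groups are geometrically finite. For M\"obius groups this is Bowditch's characterisation \cite{Bo1}, which is the one used in the proofs of \cite{LOW1}. Bounded parabolic points are called parabolic vertices there.

\begin{pro}[{\cite[Theorems 1B, 1C]{Tu2}, \cite[Proposition 2.5]{BCZZ2}}]\label{tukia}
A geometrically finite group $H$ has finitely many orbits of parabolic points. There is $\delta>0$ such that for any distinct $x,y\in\Lambda(H)$, some $h\in H$ satisfies $d(hx,hy)>2\delta$.
\end{pro}

\begin{pro}[{\cite{Ya}, \cite[\S6]{Bo3}; see also \cite[\S2.3]{TW}}]\label{yaman}
A non-elementary geometrically finite group $H$ acts properly discontinuously by isometries on a proper geodesic Gromov hyperbolic space $Y$ whose boundary is equivariantly homeomorphic to $\Lambda(H)$. There is an invariant family of open horoballs $O_p$, one at each parabolic point $p$, at mutual distance at least $1$, such that $H$ acts cocompactly on $Y_0=Y\setminus\bigcup O_p$.
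\end{pro}

\begin{lem}\label{transversal}
Let $x\in\Lambda(H)$, and suppose that $H_x$ contains no loxodromic element. Then $x$ is a bounded parabolic point of $H$ if and only if $H=H_xF$ for some $F\subset H$ with $x\notin\ov F$. In this case $H_x\ov F=\ov H\setminus\{x\}$.
\end{lem}
\begin{proof}
Suppose that $H_xK=\Lambda(H)\setminus\{x\}$ with $K$ compact. Put $F=\{1\}\cup\{h\in H: hx\in K\}$. Then $H=H_xF$, and $x\notin\ov F$ because $x$ is not conical.

Conversely, let $F$ be given. The group $H_x$ is infinite since $x\in\ov H$, so $\Lambda(H_x)=\{x\}$. The $H_x$-translates of $\ov F$ are therefore locally finite in $Z\setminus\{x\}$. Their union is closed there and contains $H$, so it equals $\ov H\setminus\{x\}$.
\end{proof}

\begin{lem}\label{finite}
If $H$ is geometrically finite, every finite subgroup of sufficiently large order fixes a point of $\Lambda(H)$.
\end{lem}
\begin{proof}
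If $H$ is elementary, then either $\Lambda(H)$ is one point, or $H$ is virtually cyclic and its finite subgroups have bounded order. Otherwise take $Y$ as above. There is $L$ such that every finite subgroup $Q$ has an orbit $Qy\subset Y$ of diameter at most $L$ \cite[Lemma III.$\Gamma$.3.3]{BH}. If $y$ is within distance $L$ of $Y_0$, the order of $Q$ is bounded by properness and cocompactness. If not, $Qy$ lies in a single $O_p$, and $Q$ fixes $p$.
\end{proof}

\subsection{Trees}\label{trees}
Throughout, $T$ is a simplicial tree with at least one edge and no vertex of valence one, and $G$ acts on $T$ without inversions and with finite quotient. This is what we mean by a \emph{minimal splitting} of $G$ as a finite graph of groups \cite{Se}.

Edges are oriented. An edge $e$ runs from $o(e)$ to $t(e)$, and $e^*$ is its reverse. Put $E(v)=\{e:o(e)=v\}$, and let $T_e$ be the component containing $t(e)$ of the complement of the open edge $e$. Fix a vertex $v_0$, and call $e$ \emph{outgoing} if $v_0\notin T_e$. A given vertex lies in $T_e$ for only finitely many outgoing $e$. We set
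\[
X_v=\{g\in G:gv_0=v\},\qquad X_e=\{g\in G:gv_0\in T_e\}.
\]
The set $X_v$ is empty or a right coset of $G_v$. The sets $X_e$ and $X_{e^*}$ are non-empty and partition $G$, and $gX_e=X_{ge}$.

When $G$ is a discrete convergence group, we put $W_e=\ov{X_e}\cap\ov{X_{e^*}}\subset\Lambda(G)$. Each $g\in G_{t(e)}$ satisfies $gX_e=X_e$ or $gX_{e^*}\subset X_e$, so
\begin{equation}\label{vertex}
\Lambda(G_{t(e)})\subset\ov{X_e}.
\end{equation}

\subsection{Interactive systems}\label{systems}
Suppose now only that $G$ acts on $M$ by homeomorphisms, and that each $G_v$ acts faithfully as a discrete convergence group. Let $B_e$ be closed subsets of $M$, each with at least two points, such that $B_{ge}=gB_e$. For $e\in E(v)$ put
\[
R_e=\Lambda(G_v)\cup\bigcup_{f\in E(v)\setminus\{e\}}B_f,\qquad A_e=B_e\cap R_e.
\]
The points of the sets $A_e$ are called \emph{contact points}.

\begin{defi}
The family $\{B_e\}$ is an \emph{interactive system} if the following hold at every vertex $v$.
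\begin{itemize}
\item[(B1)] $B_f\subset B_{e^*}$ for distinct $e,f\in E(v)$.
\item[(B2)] The family $\{B_e\}_{e\in E(v)}$ is null.
\item[(B3)] For $e\in E(v)$, the set $A_e\setminus\Lambda(G_e)$ consists of finitely many $G_e$-orbits.
\end{itemize}
It is \emph{proper} if some $E(v)$ contains three edges $e$ with $B_e\ne A_e$. It is \emph{strong} if, for all $v$ and $e\in E(v)$, every point of $B_e\cap\Lambda(G_v)$ is conical or bounded parabolic for $G_v$.
\end{defi}

Each condition involves just one vertex group and the translates of finitely many sets under it. They are written out for amalgams in Corollary \ref{amalgam}.

\begin{lem}\label{basic}
An interactive system has the following properties.
\begin{enumerate}
\item If $T_f\subset T_e$, then $B_f\subset B_e$.
\item Let $e\in E(v)$, and let $h_i\in G_v$ collapse with attracting point $a$. If the edges $h_ie$ are distinct, then $h_iB_e\to a$.
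\item Each $R_e$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply (B1) along the path from $e$ to $f$. For (2), use (B2) and a point of $B_e$ other than the repelling point. Since $E(v)/G_v$ is finite, (3) follows from (2).
\end{proof}

\section{Blocks and null families}
In this section $G$ is a discrete convergence group. The purpose of Maskit's blocks is that their translates shrink. In \cite[Theorem 3.1]{LOW1} this is proved with Dirichlet domains. The next lemma is a topological substitute for moving a point into a Dirichlet domain. Its proof rests on cocompactness on pairs, in the spirit of \cite{Ge1}.

\begin{lem}\label{normalise}
Let $J\subset G$ be geometrically finite, and let $z_i\in Z\setminus\Lambda(J)$. After passing to a subsequence, there are $j_i\in J$ and a point $r\in Z$, not conical for $J$, such that
\begin{equation}\label{deep}
q_ij_iz_i\to r\quad\text{for every sequence }q_i\in J_r.
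\end{equation}
\end{lem}
\begin{proof}
If some sequence $j_iz_i$ accumulates at a point $r\notin\Lambda(J)$, we are done, because $J_r$ is finite. So assume that all such sequences accumulate only in $\Lambda(J)$. If $\Lambda(J)$ is a single point, we are again done. Otherwise take $\delta$ from Proposition \ref{tukia}. For $j\in J$ and $z\notin\Lambda(J)$ put
\[
N(j,z)=\{h\in J: d(jh,jz)>\delta\}.
\]
The set $N(1,z)$ is non-empty, since $\Lambda(J)$ has diameter greater than $2\delta$. A given $h\in J$ lies in $N(j,z)$ for only finitely many $j$, since neither $h$ nor $z$ is a limit point of $J$. Hence some $N(j,z)$ is maximal under inclusion. As $N(k,jz)=jN(kj,z)$, we may replace each $z_i$ by a $J$-translate so that $N(1,z_i)$ is maximal among the sets $N(k,z_i)$, $k\in J$. Pass to a subsequence with $z_i\to r\in\Lambda(J)$ and $d(z_i,r)<\delta/2$.

Choose $h_0\in J$ with $d(h_0,r)<\delta/2$, and put
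\[
C=\{h_0\}\cup\{w\in Z:d(w,r)\ge\delta/2\}.
\]
This compact set misses $r$, and $N(1,z_i)\subset C\setminus\{h_0\}$. By maximality,
\begin{equation}\label{max}
d(kC,kz_i)\le\delta\quad\text{for all }k\in J\text{ and all }i.
\end{equation}

Suppose that $r$ is conical for $J$. Then there are $k_l\in J$ with $k_lr\to a$ and $k_lC\to b$, where $a,b\in\Lambda(J)$ are distinct. Multiplying on the left by a fixed element of $J$, we may assume $d(a,b)>2\delta$. Taking first $l$ and then $i$ large contradicts (\ref{max}). So $r$ is a parabolic point of $J$.

Suppose that $q_iz_i\to y\ne r$ along a subsequence, with $q_i\in J_r$. Then $y\in\Lambda(J)$. The $q_i$ leave every finite set, so $q_iC\to r$. Choose $k\in J$ with $d(kr,ky)>2\delta$. For large $i$ the element $kq_i$ contradicts (\ref{max}). This proves (\ref{deep}).
\end{proof}

\begin{thm}\label{null}
Let $J\subset H\subset G$ with $J$ geometrically finite. Let $B\subset Z$ be closed and $J$-invariant, with $B\cap\Lambda(H)\subset\Lambda(J)$. Suppose that for each parabolic point $p$ of $J$, the group $J_p$ acts cocompactly on $B\setminus\{p\}$ or on $\ov H\setminus\{p\}$. Then $\{gB\}_{gJ\in H/J}$ is null.
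\end{thm}
\begin{proof}
Let $g_iJ$ be distinct cosets. It suffices to find a subsequence along which $g_iB$ converges to a point. Apply Lemma \ref{normalise} to $g_i^{-1}$. After changing representatives and passing to a subsequence, $g_i\to a$, and $q_ig_i^{-1}\to r\in\Lambda(H)$ for all $q_i\in J_r$.

If $r\notin\Lambda(J)$, then $r\notin B$ and $g_iB\to a$. Otherwise $r$ is a parabolic point of $J$. By (\ref{deep}), $J_r$ is not cocompact on $\ov H\setminus\{r\}$. Hence $B\setminus\{r\}=J_rK$ with $K$ compact. Since $r$ is not conical for $G$, we have $d(k_ir,k_i)\to0$ for every sequence of distinct $k_i\in G$. Thus $g_ir\to a$. For any $q_i\in J_r$, the equality $g_iq_ir=g_ir$ then gives $g_iq_i\to a$. As $(g_iq_i)^{-1}\to r\notin K$, we get $g_iq_iK\to a$. Since the $q_i$ were arbitrary, $g_iB\to a$.
\end{proof}

The next corollary is a form of the known relation between geometric finiteness and dynamical quasiconvexity \cite{Bo2,GP}.

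\begin{cor}\label{qc}
Let $H\subset G$ be geometrically finite.
\begin{enumerate}
\item The left cosets of $H$ in $G$ form a null family.
\item A subgroup $J\subset H$ whose left cosets in $H$ form a null family is geometrically finite.
\item If $H'\subset G$ is geometrically finite, so is $H\cap H'$.
\end{enumerate}
\end{cor}
\begin{proof}
(1). Apply Theorem \ref{null} to the subgroup $H$ of $G$ and the set $\ov H$, using Lemma \ref{transversal}.

(2). Let $x\in\Lambda(J)$. Suppose that $x$ is conical for $H$, with $h_i\to b$ and $h_ix\to a\neq b$. The sets $h_i\ov J$ contain $h_i$ and $h_ix$, so after passing to a subsequence all $h_i$ lie in one coset of $J$. The elements $h_1^{-1}h_i$ show that $x$ is conical for $J$.

Otherwise $x$ is bounded parabolic for $H$, and $H=H_xF$ with $x\notin\ov F$. Given $j\in J$, take $p\in H_x$ with $pj\in F$. Then $p\ov J$ has diameter at least $d(x,\ov F)$. So $pJ$ is one of finitely many cosets $p_lJ$, with $p_l\in H_x$ independent of $j$. The element $p_l^{-1}p\in J_x$ moves $j$ into $\bigcup_l p_l^{-1}F$. By Lemma \ref{transversal}, $x$ is bounded parabolic for $J$.

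(3). Distinct cosets of $H\cap H'$ in $H$ lie in distinct cosets of $H'$. Apply (1) to $H'$, and then (2).
\end{proof}

We next consider splittings of a group already known to be geometrically finite. For finitely generated groups, part (3) below is known; see \cite{BW}.

\begin{pro}\label{split}
Let $G$ be non-elementary and geometrically finite, and let it act on $T$ with geometrically finite edge groups. Suppose that for each parabolic point $p$, the group $G_p$ preserves a subtree on which it acts with finite quotient. Then the following hold.
\begin{enumerate}
\item $W_e\setminus\Lambda(G_e)$ consists of finitely many $G_e$-orbits.
\item The sets $X_e$, with $e$ outgoing, form a null family.
\item The vertex groups are geometrically finite.
\end{enumerate}
\end{pro}
\begin{proof}
Take $Y$ as in Proposition \ref{yaman}, a compact set $C\subset Y_0$ with $GC=Y_0$, and a point $y_*\in C$. We call the following subsets of $G$ \emph{cells}: the pairs $\{g,h\}$ with $d_Y(gC,hC)\le1$, and the sets
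\[
D_p=\{g\in G: gC\text{ meets the closure of }O_p\}.
\]
Only finitely many closed horoballs meet $C$. So $D_p$ is a finite union of right cosets of $G_p$, and $\ov{D_p}=D_p\cup\{p\}$. There are finitely many $G$-orbits of cells. The cells form a null family, by the convergence property for the pairs and by Theorem \ref{null} for the $D_p$.

\begin{cl}\label{chain}
If $g_i,h_i\in G$ both converge to $x\in M$, there are finite sequences in $G$ from $g_i$ to $h_i$ which converge to $x$ as sets, and in which consecutive terms lie in a common cell.
\end{cl}
Along a geodesic from $g_iy_*$ to $h_iy_*$, choose successive points of $Y_0$, including the endpoints, such that consecutive points are within distance $1$ or lie in the closure of one horoball. Replace each point $y$ by an element $u$ with $y\in uC$, using $g_i$ and $h_i$ at the ends. Consecutive elements lie in a common cell. By hyperbolicity the geodesics converge to $x$ in $Y\cup\partial Y$. Hence so do the points $uy_*$, and the elements $u$ converge to $x$ in $Z$. This proves the claim.

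Say that $e$ \emph{cuts} a cell $D$ if $D$ meets both $X_e$ and $X_{e^*}$.

\begin{cl}\label{cut}
An edge $e$ cuts only finitely many $G_e$-orbits of cells.
\end{cl}
A pair is cut by finitely many edges. The set $D_pv_0$ is a finite union of $G_p$-orbits, so by hypothesis it lies in a $G_p$-invariant subtree with finite quotient. This subtree contains all edges cutting $D_p$. Hence $G$ has finitely many orbits of pairs $(e,D)$ with $e$ cutting $D$, and the claim follows.

(1). Let $x\in W_e$. By Claim \ref{chain}, there are cells $D_i$ cut by $e$ and elements $u_i\in D_i$ with $u_i\to x$. By Claim \ref{cut}, we may assume that $D_i=j_iD$ with $j_i\in G_e$. If infinitely many $D_i$ are distinct, then $j_iD\to x$ along a subsequence, so $x\in\Lambda(G_e)$. Otherwise some $D_i$ accumulates at $x$. Then $x$ is parabolic and $e$ cuts $D_x$. By Claim \ref{cut}, there are finitely many $G_e$-orbits of such points.

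(2). Suppose not. Then there are distinct outgoing edges $e_i=k_ie$ for which the diameters of the $X_{e_i}$ are bounded away from $0$. By Corollary \ref{qc}(1) we may assume that $k_iG_e\to a$, and that there are $g_i\in X_{e_i}$ with $g_i\to y\ne a$. An element of $G$ lies in only finitely many $X_{e_i}$. So $y\in M$, and after passing to a subsequence, $g_{i-1}\notin X_{e_i}$.

Claim \ref{chain}, applied to $g_{i-1}$ and $g_i$, gives cells $D_i$ cut by $e_i$ and elements $u_i\in D_i$ with $u_i\to y$. By Claim \ref{cut}, after passing to a subsequence and changing $k_i$ within $k_iG_e$, we have $D_i=k_iD$. Fix $u\in D$. Then $D_i$ contains both $k_iu\to a$ and $u_i\to y$, where $a,y\in M$. Since the cells form a null family, $D_i$ is constant along a subsequence. But a cell has at most one accumulation point, a contradiction.

(3). If $gv_0\ne v_0$, then $gG_{v_0}\subset X_e$, where $e$ is the last edge of the path from $v_0$ to $gv_0$. Distinct cosets give distinct outgoing edges. By (2) and Corollary \ref{qc}(2), $G_{v_0}$ is geometrically finite. The vertex $v_0$ was arbitrary.
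\end{proof}

\section{The Combination Theorem}
We begin with a lemma which relates the limit set to the tree. When $G$ is a discrete convergence group and $x\in\Lambda(G)$, let $\Sigma_x$ be the subgraph of $T$ formed by the vertices $v$ with $x\in\Lambda(G_v)$ and the closed edges $e$ with $x\in W_e$. Note that $\Sigma_{gx}=g\Sigma_x$.

\begin{lem}\label{key}
Let $G$ be a discrete convergence group acting on $T$, with an interactive system $\{B_e\}$. Let $x\in\Lambda(G)$.
\begin{enumerate}
\item $\ov{X_e}\cap M\subset B_e$.
\item If $e\in E(v)$, $h_i\in G_v$, $h_i\to a$, and the edges $h_ie$ are distinct, then $h_i\ov{X_e}\to a$.
\item Let $E'\subset E(v)$. A point of $M$ in the closure of $X_v\cup\bigcup_{f\in E'}X_f$ lies in $\Lambda(G_v)$, or in $\ov{X_f}$ for some $f\in E'$. In particular $W_e\subset A_e$.
\item $\Sigma_x$ is empty or a subtree. If $o(f)\in\Sigma_x$ and $f\not\subset\Sigma_x$, then $x\notin\ov{X_f}$.
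\item If $\Sigma_x$ is empty, there is a unique ray $e_1,e_2,\dots$ from $v_0$ with $x\in\ov{X_{e_i}}$ for all $i$. Its end is fixed by $G_x$.
\item If $x$ is conical for some vertex group, it is conical for $G_e$ for every edge $e$ of $\Sigma_x$.
\item If the edge groups are geometrically finite and $x$ is conical for none of them, then $\Sigma_x/G_x$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) and (2). Fix $c\in E(v_0)$. If $g\in X_f$, one of $T_{gc}$ and $T_{gc^*}$ lies in $T_f$. So $B_f$ contains $gB_c$ or $gB_{c^*}$. Both $B_c$ and $B_{c^*}$ have at least two points. Consequently, if $g_i\in X_{f_i}$ and $g_i\to a'\in M$, then $d(a',B_{f_i})\to0$. Taking $f_i=e$ gives (1). For (2), take $f_i=h_ie$. The sets $X_{f_i}$ are disjoint, so any sequence $g_i\in X_{f_i}$ accumulates only in $M$. By Lemma \ref{basic}(2), it accumulates only at $a$.

(3). The set $X_v$ accumulates only in $\Lambda(G_v)$. By (2) and the finiteness of $E(v)/G_v$, so does any sequence taken from distinct sets $X_f$ with $f\in E(v)$. This proves the first assertion. For the second, take $v=o(e)$ and $E'=E(v)\setminus\{e\}$, and use (1).

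(4). If $T_f$ contains a vertex of $\Sigma_x$, then $x\in\ov{X_f}$, by (\ref{vertex}) and the inclusions among the sets $X_e$. So an edge separating two vertices of $\Sigma_x$ lies in $\Sigma_x$. If $o(f)\in\Sigma_x$, then $x\in\ov{X_{f^*}}$, which gives the second assertion.

(5). Repeated use of (3) produces the ray. Each edge has exactly one orientation $e$ with $x\in\ov{X_e}$, and this must be the orientation towards the end of the ray. So the end is determined by $x$.

(6). Let $x$ be conical for $G_v$, with $h_i\to b$ and $h_ix\to a\ne b$. Let $e\in E(v)$ lie in $\Sigma_x$. Since $h_ix\in h_i\ov{X_e}$, (2) shows that $h_ie$ takes only finitely many values. We may assume it constant. Then the elements $h_1^{-1}h_i$ show that $x$ is conical for $G_e$, and hence for $G_{t(e)}$. Continue along the connected graph $\Sigma_x$.

(7). By (3), (B3) and Proposition \ref{tukia}, $G$ has finitely many orbits of pairs $(e,y)$ with $y\in W_e$ not conical for $G_e$. Two pairs $(e,x)$ and $(e',x)$ in the same orbit differ by an element of $G_x$. So $\Sigma_x$ has finitely many $G_x$-orbits of edges. If it has no edge, it has at most one vertex.
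\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $G$ act on a tree $T$ as in \S\ref{trees}. Let $G$ also act on $M$ through a homomorphism into a convergence group, for instance into $M(\bar\R^n)$, in such a way that each vertex group acts faithfully and discretely. Suppose that there is a proper interactive system. Then the following hold.
\begin{enumerate}
\item $G$ acts faithfully on $M$, as a discrete convergence group.
\item An element of $G$ which lies in no vertex group is either loxodromic, or parabolic with a contact point as its fixed point.
\item Suppose that the edge groups are geometrically finite and the system is strong. Then every bounded parabolic point of a vertex group is a bounded parabolic point of $G$. Every point of $\Lambda(G)\setminus\bigcup_v\Lambda(G_v)$ is either conical for $G$, or is a contact point and a bounded parabolic point of $G$.
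\item All the vertex groups are geometrically finite if and only if $G$ and all the edge groups are geometrically finite.
\end{enumerate}
If \textup{(1)} is known beforehand, then \textup{(2)--(4)} hold without properness.
\end{thm}

\begin{proof}[Proof of (1)]
Take distinct edges $e_1,e_2,e_3\in E(v)$ and points $x_l\in B_{e_l}\setminus R_{e_l}$. Suppose that $gv\ne v$. Let $f\in E(v)$ point towards $gv$, and let $f'\in E(gv)$ point towards $v$. For some $l$ we have both $e_l\ne f$ and $ge_l\ne f'$. Then $T_{ge_l}\subset T_f$, so $gx_l\in B_f\subset R_{e_l}$.

The sets $R_{e_l}$ are closed. Hence every $g\in G$ which acts sufficiently close to the identity lies in $G_v$. Since $G_v$ acts faithfully and discretely, there is a neighbourhood of the identity map in which no non-trivial element of $G$ acts. So the action is faithful. No sequence of distinct elements $g_i$ converges uniformly to a homeomorphism, since $g_i^{-1}g_{i+1}$ would tend to the identity.
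\end{proof}

Properness will not be used again.

\begin{proof}[Proof of (2)]
If $g$ fixes no vertex, it has infinite order and translates along an axis in $T$. Let $e$ be an edge of the axis, oriented in the direction of translation. For large $i$ we have $g^i\in X_e$ and $g^{-i}\in X_{e^*}$. So if $g$ is parabolic, its fixed point lies in $W_e\subset A_e$.
\end{proof}

For (3) we need two further results. The first describes the cusps of $G$. Its hypothesis on the vertex groups is vacuous when $x$ lies in none of their limit sets.

\begin{pro}\label{cusp}
Suppose that the edge groups are geometrically finite. Let $\Sigma_x\neq\emptyset$, and suppose that $x$ is bounded parabolic for every vertex group whose limit set contains it. Then $x$ is a bounded parabolic point of $G$. Moreover, $\ov{X_{c_i}}\to x$ for every sequence of distinct outgoing edges $c_i$ of $\Sigma_x$.
\end{pro}
\begin{proof}
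Put $P=G_x$. For $g\in G$, let $\pi(g)$ be the vertex of $\Sigma_x$ nearest to $gv_0$. The map $\pi$ is $P$-equivariant. For an edge $c$ of $\Sigma_x$, we have $g\in X_c$ if and only if $\pi(g)\in T_c$.

\begin{cl}\label{F}
There is $F\subset G$ such that $G=PF$, $x\notin\ov F$, and $\pi(F)$ is finite.
\end{cl}
By Lemma \ref{key}(7), $\Sigma_x/P$ is finite. So it suffices to find, for each vertex $v$ of $\Sigma_x$, a set $F^v$ with $(P\cap G_v)F^v=\pi^{-1}(v)$ and $x\notin\ov{F^v}$. Let $E'$ be the set of edges in $E(v)$ which do not lie in $\Sigma_x$. It is $(P\cap G_v)$-invariant, and
\[
\pi^{-1}(v)=X_v\cup\bigcup_{f\in E'}X_f.
\]
Write $G_v=(P\cap G_v)F_0$ with $x\notin\ov{F_0}$. This is possible by Lemma \ref{transversal} if $x\in\Lambda(G_v)$, and with $F_0=G_v$ otherwise. Let $E_0$ be a finite set of representatives for $E(v)/G_v$. Put
\[
F^v=F_0k\cup\bigcup_{f\in E'\cap F_0E_0}X_f,
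\]
where $X_v=G_vk$; the first term is omitted if $X_v$ is empty. Then $(P\cap G_v)F^v=\pi^{-1}(v)$.

The set $F_0k$ accumulates only in $\ov{F_0}$. By Lemma \ref{key}(2), so does any sequence taken from distinct sets $X_f$ with $f\in F_0E_0$. By Lemma \ref{key}(4), no single $X_f$ with $f\in E'$ accumulates at $x$. Hence $x\notin\ov{F^v}$, and the claim is proved.

\begin{cl}\label{nolox}
$P$ contains no loxodromic element.
\end{cl}
Suppose that $\gamma\in P$ is loxodromic. We may assume that $\gamma^{-i}\to x$ as $i\to\infty$. Then $x$ is parabolic for no subgroup, so by hypothesis it lies in no $\Lambda(G_v)$. Hence $\gamma$ fixes no vertex, and it has an axis in $\Sigma_x$. Let $c$ be an edge of this axis, oriented in the direction of translation.

Since $\langle\gamma\rangle$ has finite index in $P$, we have $G=\langle\gamma\rangle F'$, where $F'$ is a finite union of $P$-translates of $F$. As $\pi(F')$ is finite, there is an integer $i_0$ with $X_c\subset\bigcup_{i\ge i_0}\gamma^iF'$. Each compact set $\gamma^i\ov{F'}$ misses $x$, and as $i\to\infty$ these sets converge to the other fixed point of $\gamma$. So $x\notin\ov{X_c}$. This contradicts $c\subset\Sigma_x$ and proves the claim.

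By Claims \ref{F} and \ref{nolox} and Lemma \ref{transversal}, $x$ is a bounded parabolic point of $G$. A compact set $K\subset Z\setminus\{x\}$ meets only finitely many $P$-translates of $\ov F$, so $\pi(K\cap G)$ is finite. For large $i$, the tree $T_{c_i}$ misses this finite set, and then $X_{c_i}\cap K=\emptyset$. This gives the last assertion.
\end{proof}

\begin{lem}\label{conical}
Suppose that the edge groups are geometrically finite and the system is strong.
\begin{enumerate}
\item If $r\in W_e$ is not conical for $G_e$, then $r$ satisfies the hypotheses of Proposition \ref{cusp}.
\item If $x\in\Lambda(G)$ and $\Sigma_x=\emptyset$, then $x$ is conical for $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Let $r\in\Lambda(G_v)$. The tree $\Sigma_r$ contains $v$ and has an edge, so it contains some $f\in E(v)$. Then $r\in B_f\cap\Lambda(G_v)$. By Lemma \ref{key}(6), $r$ is not conical for $G_v$. As the system is strong, $r$ is bounded parabolic for $G_v$.

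(2). Take the ray given by Lemma \ref{key}(5). Passing to a subsequence of its edges, we find an edge $e$ and distinct elements $g_i\in G$ with $g_ie_i=e$. Since $x\in\ov{X_{e_i}}$ and $1\in X_{e_i^*}$, we have
\begin{equation}\label{sides}
g_ix\in\ov{X_e},\qquad g_i\in X_{e^*}.
\end{equation}
Put $J=G_e$. The points $g_ix$ lie outside $\Lambda(J)$, because $\Sigma_{g_ix}$ is empty. Multiplying $g_i$ on the left by elements of $J$ preserves (\ref{sides}). So by Lemma \ref{normalise} we may assume that
\begin{equation}\label{deep2}
q_ig_ix\to r\quad\text{for every sequence }q_i\in J_r,
\end{equation}
where $r\in\ov{X_e}$ is not conical for $J$. If $r\notin\ov{X_{e^*}}$, then the $g_i$ stay away from $r$ while $g_ix\to r$, and $x$ is conical.

Suppose then that $r\in W_e$. By (1), Proposition \ref{cusp} applies to $r$. We have $g_ix\ne r$, since $\Sigma_r\ne\emptyset$. As $r$ is bounded parabolic for $G$, after passing to a subsequence there are $p_i\in G_r$ with
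\[
p_ig_ix\to y\ne r.
\]
Consider the edges $c_i=p_ie$ of $\Sigma_r$. If $c_i=c_l$ for a fixed $l$ and infinitely many $i$, then the elements $q_i=p_l^{-1}p_i\in J_r$ contradict (\ref{deep2}). So we may assume that the $c_i$ are distinct, and that either all $c_i$ or all $c_i^*$ are outgoing.

By Proposition \ref{cusp}, either $\ov{X_{c_i}}\to r$ or $\ov{X_{c_i^*}}\to r$. The first is impossible, because $p_ig_ix\in\ov{X_{c_i}}$. By (\ref{sides}), the second gives $p_ig_i\to r$. Since $p_ig_ix\to y\ne r$, the point $x$ is conical.
\end{proof}

\begin{proof}[Proof of (3)]
Let $x$ be a bounded parabolic point of $G_v$. It is conical for no subgroup of $G$. Proposition \ref{cusp} applies to $x$, directly if $\Sigma_x=\{v\}$, and by Lemma \ref{conical}(1) otherwise.

Now let $x\in\Lambda(G)$ lie in no $\Lambda(G_v)$. If $\Sigma_x$ is empty, $x$ is conical by Lemma \ref{conical}(2). Otherwise $x\in W_e\subset A_e$ for some $e$, and $x$ is bounded parabolic by Proposition \ref{cusp}.
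\end{proof}

\begin{proof}[Proof of (4)]
Suppose that the vertex groups are geometrically finite. Then the system is strong, and $G_e=G_{o(e)}\cap G_{t(e)}$ is geometrically finite by Corollary \ref{qc}(3). A point which is conical for a vertex group is conical for $G$. All other limit points of $G$ are covered by (3). So $G$ is geometrically finite.

Conversely, suppose that $G$ and the edge groups are geometrically finite. If $G$ is elementary, so are the vertex groups, and we are done. Otherwise it suffices to verify the hypothesis of Proposition \ref{split} at each parabolic point $p$ of $G$. By Lemma \ref{key}(7), we need only show that $\Sigma_p\ne\emptyset$.

Suppose that $\Sigma_p=\emptyset$, and let $e_1,e_2,\dots$ be the ray of Lemma \ref{key}(5). By the proof of (2), each element of $G_p$ fixes a vertex. It also fixes the end of the ray, so it fixes $e_i$ for all large $i$. The groups $Q_i=G_p\cap G_{e_i}$ are finite, since $p\notin\Lambda(G_{e_i})$, and their orders therefore tend to infinity. There are finitely many conjugacy classes of edge groups. So by Lemma \ref{finite}, for large $i$ the group $Q_i$ fixes a point of $\Lambda(G_{e_i})\subset\Lambda(G)\setminus\{p\}$. But $G_p$ acts properly discontinuously and cocompactly on $\Lambda(G)\setminus\{p\}$, so its point stabilisers there have bounded order. This is a contradiction.
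\end{proof}

We now show that the hypotheses of Theorem \ref{main} are necessary.

\begin{thm}\label{converse}
Let $G$ be a non-elementary geometrically finite convergence group in which the stabilisers of parabolic points are finitely generated. Let $G$ act on $T$ as in \S\ref{trees}, with geometrically finite edge groups. Then the sets $B_e=\ov{X_e}\cap M$ form a proper and strong interactive system.
\end{thm}

For $G\subset M(\bar\R^n)$, the condition on stabilisers always holds, by Bieberbach's theorem.

\begin{proof}
A finitely generated group acting on a tree preserves a subtree with finite quotient. So Proposition \ref{split} applies. Condition (B1) holds because $X_f\subset X_{e^*}$ for distinct $e,f\in E(v)$. All but at most one of the edges in $E(v)$ are outgoing, so Proposition \ref{split}(2) gives (B2). By (B1) and (\ref{vertex}) we have $R_e\subset B_{e^*}$. Hence $A_e\subset W_e$, and Proposition \ref{split}(1) gives (B3). Proposition \ref{split}(3) shows that the system is strong.

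Since $T$ has finite quotient and no vertex of valence one, the action is minimal and $T$ is a union of axes. So every edge $e^*$ has infinitely many outgoing translates. By Proposition \ref{split}(2), $B_{e^*}\ne\Lambda(G)$. Thus $B_e\setminus A_e$ contains the non-empty open subset $\Lambda(G)\setminus B_{e^*}$ of the perfect set $\Lambda(G)$. In particular $B_e$ is infinite and $B_e\ne A_e$.

It remains to see that $T$ is not a line. If it were, $G_e$ would be a normal subgroup with infinite, virtually cyclic quotient. By Corollary \ref{qc}(1), the $G$-invariant set $\Lambda(G_e)$ would have at most one point, and so would be empty. Then $G$ would be virtually cyclic, and hence elementary.
\end{proof}

Finite generation cannot be omitted from Theorem \ref{converse}.

\begin{exa}
Let $P$ be free on $p_1,p_2,\dots$, and let $G=P*\langle s\rangle$ act on its Bowditch boundary relative to $P$. Let $x$ be the point fixed by $P$. We also have $G=A*\langle s\rangle$, where $A$ is generated by the elements $s^{-i}p_is^i$. The points $s^{-i}x$ are parabolic for $A$. They lie in distinct $A$-orbits, because all elements of $A$ and $P$ have exponent sum zero in $s$. So $A$ is not geometrically finite, although $G$ and the trivial edge group are. By Theorem \ref{main}(4), this splitting has no interactive system.
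\end{exa}

\section{Applications}
We first write out the case of an amalgamated free product.

\begin{cor}\label{amalgam}
Let $G_1,G_2$ be discrete subgroups of a convergence group on $M$, with a common proper subgroup $J$. Let $B_1,B_2\subset M$ be closed $J$-invariant sets, each with at least two points. Suppose that for $m=1,2$:
\begin{enumerate}
\item[(a)] $gB_m\subset B_{3-m}$ for all $g\in G_m\setminus J$;
\item[(b)] the family $\{gB_m\}_{gJ\in G_m/J}$ is null;
\item[(c)] the set $A_m=B_m\cap\bigl(\Lambda(G_m)\cup(G_m\setminus J)B_m\bigr)$ has only finitely many $J$-orbits outside $\Lambda(J)$.
\end{enumerate}
Suppose also that $[G_m:J]\ge3$ and $B_m\ne A_m$ for one value of $m$. Then $G=\langle G_1,G_2\rangle$ is discrete and equals $G_1*_JG_2$. The groups $G_1$ and $G_2$ are both geometrically finite if and only if $G$ and $J$ are.
\end{cor}
\begin{proof}
In the Bass--Serre tree of $G_1*_JG_2$, let $e$ run from the vertex of $G_1$ to that of $G_2$. Put $B_{ge}=gB_1$ and $B_{ge^*}=gB_2$, and apply Theorem \ref{main}.
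\end{proof}

If $B_1$ and $B_2$ are complementary round balls in $\bar\R^n$, then (b) follows from (a), since the translates are round balls with disjoint interiors.

We return to Theorem \ref{LOW}. There $B_1$ and $B_2$ are $J$-invariant, and (a) holds because their interiors form an interactive pair. From the definition of a block in \cite[\S3]{LOW1} we need only two consequences.
\begin{itemize}
\item[(i)] $B_m\cap\Lambda(G_m)=\Lambda(J)$, and $gB_m\cap B_m\subset\Lambda(J)$ for $g\in G_m\setminus J$.
\item[(ii)] For each parabolic point $p$ of $J$, the group $J_p$ acts cocompactly on $S\setminus\{p\}$. Indeed, either $J_p$ has rank $n$, or $S$ misses a peak domain at $p$.
\end{itemize}
The next corollary gives parts (9)--(11) of \cite[Theorem 4.2]{LOW1} without precise invariance.

\begin{cor}\label{spheres}
Assume the hypotheses of Theorem \ref{LOW}, but not \textup{(\ref{disj})}.
\begin{enumerate}
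\item The parabolic points of $J$ are all bounded for $G$ if and only if they are all bounded for both $G_1$ and $G_2$.
\item In that case, every limit point of $G$ outside the $G$-translates of $\Lambda(G_1)\cup\Lambda(G_2)$ is conical.
\item Geometric finiteness of $G$ is equivalent to that of both $G_1$ and $G_2$.
\end{enumerate}
\end{cor}
\begin{proof}
By the first part of Theorem \ref{LOW}, $G$ is discrete and equals $G_1*_JG_2$. By (i), $A_m=\Lambda(J)$. By (i), (ii) and Theorem \ref{null}, the family $\{gS\}_{gJ\in G_m/J}$ is null. Suppose that $g\in G_m\setminus J$ and that $gS$ lies in a round ball $D$ too small to contain the interior of $B_m$. The complement of $D$ is connected, misses $gS$, and by (a) contains a point outside $gB_m$. So $gB_m\subset D$, which proves (b).

We thus have an interactive system whose contact points lie in the limit sets of edge groups. It is strong exactly when the parabolic points of $J$ are bounded for $G_1$ and $G_2$. Theorem \ref{main} now gives (2), (3) and the ``if'' part of (1).

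For the ``only if'' part, let $p$ be a parabolic point of $J$ which is bounded for $G$. We may take $p=\infty$. Put $P=G_p$, and let $v$ be the vertex of $G_m$. For an edge $c$ of $\Sigma_p$, put $S_c=B_c\cap B_{c^*}$. By (ii), $P\cap G_c$ acts cocompactly on $S_c\cap\R^n$. By Lemma \ref{key}(7), $\Sigma_p/P$ is finite. Hence a compact subset of $\R^n$ meets $S_c$ for only finitely many $c\subset\Sigma_p$.

Take a closed round ball $U\subset\R^n$ with $PU\supset\Lambda(G)\setminus\{p\}$. Consider the vertices $u\in Pv$ with $\Lambda(G_u)\cap U\ne\emptyset$. If $c$ separates two of them, then $c\subset\Sigma_p$, and $U$ meets both $B_c$ and $B_{c^*}$. Being connected, $U$ meets $S_c$. So there are only finitely many such vertices, say $q_1v,\dots,q_Nv$ with $q_l\in P$.

Given $y\in\Lambda(G_v)\setminus\{p\}$, take $q\in P$ with $qy\in U$. Then $qv=q_lv$ for some $l$, and $q_l^{-1}q\in P\cap G_v$ moves $y$ into the compact set $\bigcup_lq_l^{-1}U$. So $p$ is bounded for $G_m$.
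\end{proof}

\begin{rem}
Consider the ping-pong positions of \cite{TW}, for amalgams or HNN extensions. In the case of an amalgam, first replace each set by the closure of its interior. Then (B1) holds, the edge groups are geometrically finite, the sets $B_e$ with $e\in E(v)$ are pairwise disjoint, and $B_e\cap\Lambda(G_v)=\Lambda(G_e)$. So (B3) holds.

By disjointness, a point lies in $B_c\cap B_{c^*}$ for at most one unoriented edge $c$. Hence $G_p\subset G_e$ for each parabolic point $p$ of $G_e$. If either $G_v$ or $G$ is geometrically finite, Lemma \ref{transversal} shows that $G_p$ is cocompact on $\ov{G_v}\setminus\{p\}$, and Theorem \ref{null} gives (B2). Thus Theorem \ref{main}(4) contains the statements on geometric finiteness in \cite[Theorems A and B]{TW}, up to one convention: we allow a parabolic point to have an infinite torsion stabiliser.
\end{rem}

We finish with an amalgam in which the rank of a cusp increases.

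\begin{exa}
Let $1\le k\le n-2$, and let $J$ be the group of translations of $\R^n$ by $4\mathbb Z^k\times\{0\}$. Put
\[
\sigma(x)=(x_1,\dots,x_{n-2},-x_{n-1},8-x_n),\qquad Q=J\times\langle\sigma\rangle.
\]
Let $\tau$ be the inversion in the unit sphere about $w=(0,\dots,0,2)$, composed with the reflection in $\{x_{n-1}=0\}$. Let $D$ be the closed ball of radius $3/2$ about $w$. Its $Q$-translates are disjoint. Corollary \ref{amalgam}, applied to $D$ and the closure of its complement, shows that $G_1=\langle Q,\tau\rangle=Q*\langle\tau\rangle$ is geometrically finite. Its limit set lies in $QD\cup\{\infty\}$.

Let $G_2$ be the conjugate of $G_1$ by the reflection in $\{x_n=0\}$, and let $\sigma'$ be the corresponding conjugate of $\sigma$. Put $B_1=\{x_n\le0\}\cup\{\infty\}$ and $B_2=\{x_n\ge0\}\cup\{\infty\}$. Elements of $G_1\setminus Q$ map $B_1$ into $QD$, and $\sigma B_1=\{x_n\ge8\}\cup\{\infty\}$. By symmetry, Corollary \ref{amalgam} applies with $A_1=A_2=\{\infty\}$. So $\langle G_1,G_2\rangle=G_1*_JG_2$ is discrete and geometrically finite.

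The translation $\sigma\sigma'$ by $(0,\dots,0,16)$ is conjugate into neither factor, and it raises the rank of the cusp at $\infty$. Hence this splitting is not in ping-pong position in the sense of \cite{TW} for any choice of sets. The balls $B_m$ violate both (\ref{disj}) and the block condition (ii).
\end{exa}

\end{document}
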